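# Stokes Matrices and Monodromy of the Relative Quantum Cohomology of Projective Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stokes data of the quantum cohomology of $\mathbf{CP}^n$ relative to a Lagrangian rational homology sphere $L$. We formulate an open version of Dubrovin's conjecture: the Stokes matrices are integral, and their lattice contains the relative K-group $K^0(\mathbf{CP}^n,L)$. We prove it for $\mathbf{RP}^n$ in every odd dimension $n\ge3$ and for the Chiang Lagrangian. For $\mathbf{CP}^3$ we also prove a converse. Nontrivial rational Stokes data occur exactly at the points of complex multiplication of the triangular monodromy group. If the system is real and the count of Maslov two discs is rational, only two solutions remain up to scale. They are the open Gromov–Witten invariants of $\mathbf{RP}^3$ and of the Chiang Lagrangian.

## 1. Introduction

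The subject of this paper is the Stokes phenomenon for the quantum cohomology of $\mathbf{CP}^n$ relative to a Lagrangian submanifold. We want to know whether the link between monodromy data and K-theory survives when holomorphic curves have a boundary, and what it then says about the Lagrangian.

For closed curves the link was proposed by Dubrovin [Du], after Cecotti and Vafa [CV]: the Stokes matrix should be the Gram matrix of an exceptional collection. Guzzetti [Gu] proved this for projective spaces. He also identified the monodromy group of $\mathbf{CP}^3$ with the orientation preserving part of the triangular group $[2,4,\infty]$. Iritani [Ir] and Katzarkov, Kontsevich and Pantev [KKP] described the lattice of solutions by means of the Gamma class. The resulting refinement is proved for projective spaces and Grassmannians in [GGI] and [CDG]; see [HKLS] for recent work.

Counts of holomorphic discs, such as Welschinger's invariants, satisfy open WDVV equations [HS], [ST]. Solomon and Tukachinsky [ST] encoded them in a *relative quantum cohomology*. Its connection extends the closed one by a system of rank one; see also [Hu]. For the real quintic, a Calabi–Yau case with no Stokes phenomenon, the integral structure of such an extension was found by Walcher and Morrison [Wa], [MW]. To our knowledge, the Stokes data in the Fano case have not been compared with K-theory.

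Let $n\ge3$ be odd, and let $L\subset X=\mathbf{CP}^n$ be a relatively spin Lagrangian rational homology sphere. Suppose that relative quantum multiplication by the hyperplane class has distinct eigenvalues. We propose the following statement, whose terms are defined in Sections 2 and 3.

**Conjecture.** *The Stokes data of $(X,L)$ are integral, and the Stokes lattice contains $\widehat\Gamma\,\mathrm{Ch}\,K^0(X,L)$.*

The extra solution is normalized by the integral generator of $H^n(L)$, so there is no free constant. Our results are the following.

- **Theorem 1** proves the Conjecture for $\mathbf{RP}^n$. The new Stokes multipliers are $\pm2^{(n-1)/2}$. This is the order of $\widetilde K^0(\mathbf{RP}^n)$, and the Stokes lattice contains the Clifford module class of Atiyah, Bott and Shapiro.
- **Theorem 2** proves it for the Chiang Lagrangian [Ch], the only other example in $\mathbf{CP}^3$ known to us. The multipliers are $-2,3,-4,3$.
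- **Theorem 3** classifies rational Stokes data for $\mathbf{CP}^3$. They correspond to imaginary quadratic points of the upper half plane on which Guzzetti's group acts. Among real systems with a rational disc count, only the two examples above remain, up to scale.

Thus rationality of the Stokes matrix alone predicts the disc counts of the Chiang Lagrangian. The identity responsible for this is a series of Ramanujan type, which number theorists had met in another context [GZ], [GR].

The three theorems are unconditional. We do not prove the Conjecture for arbitrary $L$. By Theorem 3 it would imply that the signed count of Maslov two discs through a point of any Lagrangian rational homology sphere in $\mathbf{CP}^3$ is $0$, $\pm3$ or $\pm4$.

## 2. The system corresponding to $(\mathbf{CP}^n,L)$

We write $k=n+1=2m$. The state space is
$$
\widehat H=H^*(X/L;\mathbf C)=\mathbf C[x,y]/(x^k,\ xy,\ y^2).
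$$
Here $x$ is the unique lift of the hyperplane class, and $y\in H^{2m}(X,L;\mathbf Z)$ is the coboundary of a generator of $H^n(L;\mathbf Z)$.

The small relative quantum product $\star$ of [ST] is a graded, commutative and associative deformation of this ring. The class $y$ spans an ideal, and the quotient is the quantum cohomology of $X$. A disc of Maslov index $2d$ has weight $T^d$. The relative spin structure may change the sign of the contribution of lines. In that case we multiply $T$ by a root of unity, so that a line has weight $T^k$.

For degree reasons,
$$
x\star x^p=x^{p+1}+\delta_{p,n}T^k+c_p\,T^{p+1-m}y,\qquad x\star y=\frac wk\,T\,y,
\tag{1}
$$
where $0\le p\le n$ and $c_p=0$ for $p<m$. The $c_p$ are open Gromov–Witten invariants. Up to the normalization of $T$, the number $w$ counts Maslov two discs through a point of $L$.

We use two published computations. In both we are free to change the signs of $y$ and $T$.

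**(a)** For $L=\mathbf{RP}^n$ one has $x\star x^n=(-1)^mQ^2+\frac12Qy$ and $x\star y=0$, where $Q$ is the weight of half a real line [ST]. With $Q=i^mT^m$ this gives
$$
w=0,\qquad c_n=i^m/2,\qquad c_p=0\quad(p<n).
\tag{2}
$$

**(b)** The Chiang Lagrangian in $\mathbf{CP}^3$ is the quotient of $SU(2)$ by the binary dihedral group of order 12. It has $H_1(L)=\mathbf Z/4$, and a line is four times the generator of $H_2(X,L)=\mathbf Z$ [EL]. Its three basic invariants, of absolute values $3$, $\frac14$ and $1$, are computed in [HKSSS]. By the divisor axiom they give
$$
w=3,\qquad c_2=\tfrac1{16},\qquad c_3=\tfrac12,
\tag{3}
$$
so that $x^{\star4}=T^4+\frac{35}{64}T^2y$.

Dubrovin's equation in $z$, after the gauge $z^\mu$ and the substitution $T=1/z$, becomes
$$
T\frac{d\sigma}{dT}+k\,x\star\sigma=0 .
\tag{4}
$$
We study (4) for arbitrary complex $w$ and $c_p$, always assuming $w^k\ne k^k$. Put $\theta=\frac Tk\frac d{dT}$.

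**Lemma 1.** *The solutions of (4) are the functions $\sigma=\sum_{p=0}^n\big((-\theta)^{n-p}\varphi\big)x^p+b\,y$, where*
$$
\Big(T\frac d{dT}\Big)^k\varphi=(kT)^k\varphi,
\tag{5}
$$
$$
b'+wb=-k\sum_{p=m}^n c_p\,T^{p-m}(-\theta)^{n-p}\varphi .
\tag{6}
$$

**Proof.** Substitute (1) in (4) and compare the coefficients of $x^p$ and $y$. Recall that $k$ is even. $\square$

Equation (5) is the one studied in [Gu]. The residue of (4) at $T=0$ is nilpotent, so a solution is determined by its *class*
$$
[\sigma]=\lim_{T\to0}T^{kx}\sigma(T)\in\widehat H .
$$
The coefficient of $y$ in $[\sigma]$ is $b(0)$. We identify solutions with their classes, and put
$$
\widehat\Gamma=\Gamma(1+x)^k,\qquad \mathrm{Ch}=\sum_p(2\pi i)^p\,\mathrm{ch}_p .
$$
Note that $\widehat\Gamma y=y$.

The manifold $L$ is spin$^c$, because it is relatively spin in $\mathbf{CP}^n$. By the index theorem, the Chern character maps the image of $K^{-1}(L)$ in $K^0(X,L)$ into $\mathbf Zy$. We therefore normalize the extra solution as
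$$
e_*=(2\pi i)^m e^{-wT}y .
$$

## 3. Asymptotic behaviour and Stokes' phenomenon

We first recall the closed case ([Gu], [Ir], [GGI]). Let
$$
\zeta=e^{-2\pi i/k},\qquad u_j=k\zeta^j,\qquad W=z_1+\dots+z_n+\frac1{z_1\cdots z_n}.
$$
Equation (5) has the solution
$$
\varphi_0(T)=\frac1{2\pi i}\int_{\Re s=1}\Gamma(s)^kT^{-ks}ds
=\int_{\mathbf R_+^n}e^{-TW}\frac{dz}{z}
=\int_k^\infty e^{-\lambda T}I_0(\lambda)\,d\lambda .
\tag{7}
$$
In particular
$$
\int_0^\infty T^{a-1}\varphi_0(T)\,dT=\frac1k\,\Gamma\Big(\frac ak\Big)^k\qquad(a>0).
\tag{8}
$$

For $j\in\mathbf Z$ put $\varphi_j(T)=\varphi_0(\zeta^jT)$ and $I_j(\lambda)=\zeta^{-j}I_0(\zeta^{-j}\lambda)$. The function $I_j$ is the period of the cycle in $\{W=\lambda\}$ which vanishes at $u_j$. Near that point it is $(\lambda-u_j)^{n/2-1}$ times a holomorphic unit.

By a *period* we mean an integral combination of analytic continuations of the $I_j$. Periods are singular only at the $u_j$ and at infinity, where their growth is moderate. By the Picard–Lefschetz formula, a loop around $u_l$ changes a period by an integral multiple of $I_l$.

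Let $\Pi$ be the group of germs of periods at $\lambda=w$. It is generated by the continuations of $I_0,\dots,I_{k-1}$ along any system of simple paths from $u_0,\dots,u_{k-1}$ which meet only at $w$.

We now lift the Laplace integrals to the system (4). If $e^{-\lambda T}$ is substituted for $\varphi$, the right side of (6) becomes $R(\lambda,T)e^{-\lambda T}$ with $R$ a polynomial. The finite sum
$$
r(\lambda,T)=\sum_{l\ge0}\frac{(-\partial_T)^lR}{(w-\lambda)^{l+1}}
$$
satisfies $\partial_Tr+(w-\lambda)r=R$. Let $C$ be a ray from $u_j$ which avoids $w$ and the other $u_l$. Then
$$
\varphi=\int_Ce^{-\lambda T}I_j\,d\lambda,\qquad b=\int_Cr(\lambda,T)\,e^{-\lambda T}I_j\,d\lambda
\tag{9}
$$
define a solution $\sigma_C$ of (4), determined up to sign.

Call a direction *admissible* if it is not parallel to a line through two of the points $u_0,\dots,u_{k-1},w$. Take the $k$ rays in such a direction. They can be tilted slightly, so by Watson's lemma the $\sigma_C$ have their exponential asymptotic expansions in a sector wider than $\pi$. Together with $e_*$ they form the *canonical basis* of that sector [BJL].

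**Definition.** The *Stokes lattice* $\Lambda$ is the group generated by all the canonical bases. The Stokes data are *integral*, or *rational*, if all transition matrices between canonical bases are so.

For $\gamma\in\Pi$, the residue of $re^{-\lambda T}\gamma$ at $w$ solves $b'+wb=0$. Hence
$$
2\pi i\,\operatorname*{Res}_{\lambda=w}\big(re^{-\lambda T}\gamma\big)\,y=\ell(\gamma)\,e_*,
\qquad
\ell(\gamma)=(2\pi i)^{1-m}\operatorname*{Res}_{\lambda=w}r(\lambda,0)\gamma(\lambda).
\tag{10}
$$

**Lemma 2.** *The Stokes data are integral if and only if $\ell(\Pi)\subset\mathbf Z$. They are rational if and only if $\ell(\Pi)\subset\mathbf Q$.*

**Proof.** Turn a ray issuing from $u_j$. When it crosses $u_l$, the two branches of $I_j$ beyond $u_l$ differ by an integral multiple of $I_l$. Since $r$ is holomorphic at $u_l$, the solution (9) jumps by the same multiple of the solution attached to $u_l$.

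When the ray crosses $w$, the solution jumps by $\pm\ell(\gamma_j)e_*$, where $\gamma_j$ is $I_j$ continued along the segment from $u_j$ to $w$. If several points lie on the ray, we move it across them one at a time, beginning with the nearest. The segment then passes an intermediate point on a definite side.

Thus the Stokes factors are unipotent, and their entries are integers and the numbers $\pm\ell(\gamma_j)$. Every $\ell(\gamma_j)$ occurs, and the $\gamma_j$ generate $\Pi$. $\square$

In both examples $|w|<k$. In this case we fix the sign of $\gamma_j$ by continuing $I_j$ into the disc $|\lambda|<k$ on the clockwise side of $u_j$, that is, towards $u_{j+1}$. Continuation on the other side gives $-\gamma_j$. Let $e_j\in\Lambda$ be the solution (9) for the radial ray from $u_j$, of direction $-2\pi j/k$.

**Lemma 3.** *Let $|w|<k$. Then $[e_j]=\widehat\Gamma\big(e^{2\pi ijx}+(2\pi i)^m\kappa_jy\big)$, where*
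$$
\kappa_j=\frac k{(2\pi i)^m}\int_0^{\zeta^{-j}\infty}e^{wT}\sum_{p=m}^nc_pT^{p-m}(-\theta)^{n-p}\varphi_j\,dT,
\qquad \kappa_{j+k}=\kappa_j .
\tag{11}
$$
*Moreover*
$$
\sum_{p=0}^k(-1)^p\binom kp e_{j+p}=s_j\,e_*,\qquad
s_j=\sum_{p=0}^k(-1)^p\binom kp\kappa_{j+p}=-\ell(\gamma_j).
\tag{12}
$$

**Proof.** The function $\varphi$ belonging to $e_j$ is $\varphi_j$. The residue of (7) at $s=0$ shows that the class of $e_j$, modulo $y$, is $\widehat\Gamma e^{2\pi ijx}$.

On the ray $\arg T=2\pi j/k$ the solution $e_j$ decays like $e^{-k|T|}$, up to a power of $T$. So $e^{wT}b\to0$ there, and integration of (6) gives (11). Periodicity follows from the substitution $T=\zeta^{-j}t$.

Now turn the radial ray from $u_j$ clockwise through $2\pi$. At the end we obtain $\pm e_{j+k}$. On the way the ray crosses each of $u_{j+1},\dots,u_{j+k-1}$ and $w$ once.

At $u_l$, the part of the ray beyond $u_l$ lies outside the disc, and its direction differs from $-2\pi l/k$ by less than $\pi/2$. The jump is therefore an integral multiple of $e_l$. At $w$, the old ray minus the new one encircles the pole clockwise. It follows that
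$$
e_j+\sum_{l=j+1}^{j+k}N_le_l=-\ell(\gamma_j)e_*,\qquad N_l\in\mathbf Z .
$$
Modulo $y$, the only linear relation among $e_j,\dots,e_{j+k}$ is the one given by $(1-e^{2\pi ix})^k=0$. This determines the $N_l$. Comparing the coefficients of $y$ completes the proof. $\square$

Formula (12) is an inhomogeneous form of the binomial identity from which the Stokes factors are computed in [Gu]. The $s_j$ are the new Stokes multipliers, and they generate $\ell(\Pi)$.

## 4. Computation of the Stokes data for $\mathbf{RP}^n$

**Theorem 1.** *For $(\mathbf{CP}^{2m-1},\mathbf{RP}^{2m-1})$, with $m\ge2$, we have*
$$
\kappa_j=(-1)^j2^{-m-1},\qquad s_j=(-1)^j2^{m-1},
$$
*and the Conjecture holds.*

**Proof.** By (2), (8) and (11),
$$
\kappa_j=\frac{(-1)^j\,c_n\,\Gamma(\frac12)^{2m}}{(2\pi i)^m}=(-1)^j2^{-m-1}.
$$
Then (12) gives $s_j=2^k\kappa_j$. The Stokes data are integral by Lemma 2.

It remains to show that $\mathrm{ch}\,K^0(X,L)$ lies in the group generated by $y$ and the classes $e^{jx}+\kappa_jy$. The image of $K^{-1}(L)$ contributes only integral multiples of $y$. So it suffices to treat one lift of each generator of the kernel of $K^0(X)\to K^0(L)$.

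By Adams [Ad], $\widetilde K^0(L)$ is cyclic of order $2^{m-1}$, generated by $\mathcal O(1)-\mathcal O$. Also $\mathcal O(2)$ is trivial on $L$. The kernel is therefore generated by the classes $\mathcal O(j+2)-\mathcal O(j)$ and by $2^{m-1}(\mathcal O-\mathcal O(-1))$.

The bundle $\mathcal O(2)$ descends to $X/L$. Hence the first classes have lifts with Chern character $e^{jx}(e^{2x}-1)$. These correspond to $e_{j+2}-e_j$.

For the last generator, let $S^\pm$ be the half-spin modules of $\mathbf C^{2m}$. They have dimension $2^{m-1}$. Clifford multiplication $c(v):S^+\to S^-$ is invertible for real $v\ne0$, so the complex
$$
\mathcal O(-1)\otimes S^+\longrightarrow\mathcal O\otimes S^-
$$
defines a class $\xi\in K^0(X,L)$. Write $\mathrm{ch}\,\xi=2^{m-1}(1-e^{-x})+ay$.

A real reflection $\varrho$ of $\mathbf R^{2m}$ fixes $x$ and changes the sign of $y$. Hence $\mathrm{ch}(\xi-\varrho^*\xi)=2ay$. On the other hand, $\xi-\varrho^*\xi$ is, up to sign, the coboundary of the element of $K^{-1}(L)$ given by $c(\varrho v)^{-1}c(v)$.

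The map $c$ generates $K^{-1}(S^{2m-1})$ [ABS], and $\varrho$ reverses orientation. So this element pulls back to twice a generator on the sphere. The covering $S^{2m-1}\to L$ has degree two, so its Chern character has integral $\pm1$ over $L$. Thus $a=\pm\frac12$.

Since $2^{m-1}(\kappa_0-\kappa_{-1})=\frac12$, we conclude that
$$
\widehat\Gamma\,\mathrm{Ch}\,\xi\in2^{m-1}(e_0-e_{-1})+\mathbf Ze_* .\qquad\square
$$

**Remark 1.** For odd $m$ the manifold $\mathbf{RP}^{2m-1}$ is not spin. The resulting sign $(-1)^m$ in (a) is exactly what makes the multipliers real.

## 5. The monodromy group of $\mathbf{CP}^3$ and modular forms

From now on $n=3$. The monodromy group of [Gu, Theorem 3] is conjugate in $PSL(2,\mathbf R)$ to the Fricke group $\Gamma_0(2)^+$. For $\Im\tau>0$ put
$$
h=\frac{\eta(\tau)^{24}}{\eta(2\tau)^{24}},\qquad f=2E_2(2\tau)-E_2(\tau),\qquad g=\eta(\tau)^2\eta(2\tau)^2,\qquad\lambda=\frac fg .
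$$
We use the following classical facts ([BBG], [LY]).

- The function $t=\lambda^4=(h+64)^2/h$ is a Hauptmodul for $\Gamma_0(2)^+$. The elliptic modular invariant is $J=(h+256)^3/h^2$.
- Near the cusp, $f=\sum_{d\ge0}\frac{(4d)!}{d!^4}t^{-d}$. The functions $f,\tau f,\tau^2f$ span the solutions of the hypergeometric equation of this series.
- We have $\lambda(\tau+1)=-i\lambda(\tau)$. The region
$$
\mathcal F=\{0\le\Re\tau\le1,\ \ |\tau|^2\ge\tfrac12,\ \ |\tau-1|^2\ge\tfrac12\}
$$
is mapped by $\lambda$ homeomorphically onto the quadrant $-\frac\pi2\le\arg\lambda\le0$. The side on the imaginary axis goes to $[4,\infty)$, and the arc on $|\tau|^2=\frac12$ goes to $[0,4]$.

A prime now denotes $d/d\tau$. From $h'/h=-2\pi if$ we obtain
$$
\lambda'=-\frac{\pi i}2\,g\,\delta,\qquad \delta=\lambda^2\,\frac{h-64}{h+64},\qquad\delta^2=\lambda^4-256 .
\tag{13}
$$

**Lemma 4.** *We have $I_j=(2\pi i)^2g(\tau)P_j(\tau)$, where $P_j=2(\tau-j)^2+1$.*

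**Proof.** Mellin inversion of (7) gives, for $\lambda>4$,
$$
I_0(\lambda)=\frac1{2\pi i}\int_{\Re s=1}\frac{\Gamma(s)^4}{\Gamma(4s)}\lambda^{4s-1}ds .
$$
Summing the residues shows that $\lambda I_0$ solves the hypergeometric equation above. So $I_0$ is $g$ times a quadratic polynomial in $\tau$.

Near $s=0$ we have $\Gamma(s)^4/\Gamma(4s)=4s^{-3}(1-\pi^2s^2+\cdots)$. The leading term of $\lambda I_0$ is therefore $2(\log t)^2-4\pi^2$. Since $\log t=-2\pi i\tau+O(e^{2\pi i\tau})$, this identifies $P_0$. The other cases follow from $\lambda(\tau-j)=i^j\lambda(\tau)$. $\square$

Choose $\tau_0$ with $\lambda(\tau_0)=w$. By (13), $\lambda$ is a local coordinate there. By Lemma 4, the rational span of $\Pi$ consists of the germs $(2\pi i)^2gP$, where $P\in\mathbf Q[\tau]$ has degree at most two. We write $\ell(P)$ for the value of $\ell$ on such a germ.

For $n=3$ we have $R=-(4c_3+c_2\lambda)T$, and so $r(\lambda,0)=(4c_3+c_2\lambda)/(\lambda-w)^2$. Formula (10) becomes
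$$
\ell(P)=2\pi i\,\frac d{d\lambda}\Big[(4c_3+c_2\lambda)\,gP\Big]_{\lambda=w}.
\tag{14}
$$

Let $E_2^*=E_2-3/(\pi\Im\tau)$, which transforms with weight two under $SL(2,\mathbf Z)$. For $P=p_2\tau^2+p_1\tau+p_0$ put
$$
\widetilde P=p_2|\tau_0|^2+p_1\Re\tau_0+p_0 .
$$

**Lemma 5.** *Suppose that $A=4c_3+c_2w\neq0$ and that*
$$
\frac{\pi i}6\big(E_2^*(\tau_0)+2E_2^*(2\tau_0)\big)+\frac{c_2}A\lambda'(\tau_0)=0 .
\tag{15}
$$
*Then*
$$
\ell(P)=\frac{8A\,\widetilde P}{\delta(\tau_0)(\tau_0-\bar\tau_0)} .
$$

**Proof.** By (13) and (14),
$$
\ell(P)=-\frac{4A}{\delta}\Big[P'+\Big(\frac{g'}g+\frac{c_2\lambda'}A\Big)P\Big]_{\tau=\tau_0}.
$$
We have
$$
\frac{g'}g=\frac{\pi i}6\big(E_2(\tau)+2E_2(2\tau)\big)=\frac{\pi i}6\big(E_2^*(\tau)+2E_2^*(2\tau)\big)-\frac2{\tau-\bar\tau}.
$$
Under (15), the bracket is thus $P'(\tau_0)-2P(\tau_0)/(\tau_0-\bar\tau_0)$. This equals $-2\widetilde P/(\tau_0-\bar\tau_0)$, as one checks on $1,\tau,\tau^2$. $\square$

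## 6. Computation of the Stokes data for the Chiang Lagrangian

**Theorem 2.** *For the Chiang Lagrangian we have*
$$
(s_0,s_1,s_2,s_3)=(-2,3,-4,3),\qquad(\kappa_j-\kappa_1)_{j=0}^3=\Big(-\frac58,\ 0,\ -\frac18,\ 0\Big),
$$
*and the Conjecture holds.*

**Proof.** We need three steps. The first follows the classical method of evaluating $E_2^*$ at a point of complex multiplication.*1) The functional $\ell$.* Let $\tau_0=(1+\sqrt{-7})/4$. It lies on the arc $|\tau|^2=\frac12$ of $\mathcal F$ and satisfies $2\tau_0=1-1/\tau_0$. Hence
$$
h(\tau_0)=\tau_0^{-12},\qquad E_2^*(2\tau_0)=\tau_0^2E_2^*(\tau_0).
$$
Put $\alpha=\tau_0^{-6}=(9-5\sqrt{-7})/2$. Then $h=\alpha^2$ and $\alpha\bar\alpha=64$, so
$$
t=(\alpha+\bar\alpha)^2=81,\qquad\frac{h-64}{h+64}=\frac{\alpha-\bar\alpha}{\alpha+\bar\alpha}=-\frac{5\sqrt{-7}}9 .
$$
Therefore $\lambda(\tau_0)=3=w$ and $\delta(\tau_0)=-5\sqrt{-7}$.

Since $f=2E_2^*(2\tau)-E_2^*(\tau)$, at $\tau_0$ we have
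$$
E_2^*(\tau_0)+2E_2^*(2\tau_0)=\frac{2\tau_0^2+1}{2\tau_0^2-1}\,f=\frac{\tau_0}{\tau_0-2}\,f=\frac f{\sqrt{-7}} .
$$
The first term of (15) is thus $-\pi i\sqrt{-7}f/42$.

By (3), $A=\frac{35}{16}$ and $c_2/A=\frac1{35}$. By (13) and $g=f/3$, we have $\lambda'=5\pi i\sqrt{-7}f/6$. The second term of (15) is then $\pi i\sqrt{-7}f/42$, and (15) holds.

Finally $8A=\frac{35}2=\delta(\tau_0)(\tau_0-\bar\tau_0)$. Lemma 5 gives $\ell(P)=\widetilde P$, that is,
$$
\ell(P_j)=2|\tau_0-j|^2+1=2j^2-j+2 .
\tag{16}
$$

*2) The multipliers.* The quadrant $\lambda(\mathcal F)$ lies on the clockwise side of $u_0$ and on the counterclockwise side of $u_1$. So $P_0$ represents $\gamma_0$, and $P_1$ represents $-\gamma_1$. By (12) and (16), $s_0=-2$ and $s_1=3$.

The system is real, so (11) gives $\kappa_{-j}=\bar\kappa_j$. Hence $s_3=\bar s_1=3$. The four $s_j$ have sum zero by (12), so $s_2=-4$. The Stokes data are therefore integral.

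The fourth difference operator in (12) multiplies the sequences $i^j$, $(-1)^j$, $i^{-j}$ by $-4$, $16$, $-4$. Inverting it gives
$$
\kappa_j=\text{const}-\frac18\big(i^j+i^{-j}\big)-\frac3{16}(-1)^j,
\tag{17}
$$
which is the stated formula. In particular
$$
\kappa_j-2\kappa_{j+1}+\kappa_{j+2}\equiv\frac14\pmod{\mathbf Z}\qquad\text{for all }j .
\tag{18}
$$

*3) The lattice.* The first Chern class identifies $\widetilde K^0(L)$ with $H^2(L)=\mathbf Z/4$, which is generated by the hyperplane class. The kernel of $K^0(X)\to K^0(L)$ is therefore generated by $\mathcal O(4)-\mathcal O$ and the classes
$$
v_j=\mathcal O(j)-2\mathcal O(j+1)+\mathcal O(j+2).
$$
As in Theorem 1, it suffices to treat one lift of each. The bundle $\mathcal O(4)$ descends to $X/L$, and this gives $e_4-e_0$.

A lift of $v_j$ has zero first Chern class. Its $\mathrm{ch}_2$ is thus minus its second Chern class, so it is an integral class $x^2+ay\in H^4(X,L)$. The other components of its Chern character are determined by $v_j$. By (18), it remains to prove that $a\equiv\frac14$ modulo $\mathbf Z$.

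The class $4x^2$ is integral, being the product of $4x\in H^2(X,L;\mathbf Z)$ with the hyperplane class. Hence $4a\in\mathbf Z$.

Maslov two discs have minimal area. Those with an interior marked point therefore define an integral cycle $D$ in $H_4(X,L)$. For $\beta\in H^4(X,L)$, the coefficient of $Ty$ in $4x\star\beta$ is $\pm\langle\beta,D\rangle$, by the divisor axiom. Taking $\beta=x^2+ay$ gives
$$
4c_2+aw=\tfrac14+3a\in\mathbf Z .
$$
Together with $4a\in\mathbf Z$, this yields $a\equiv\frac14$. $\square$

**Remark 2.** Expanding $e^{3T}$ in (11) and using (8), we find
$$
\kappa_j=-\frac1{2304\,\pi^2}\sum_{d\ge1}i^{jd}\,\frac{3^d\,\Gamma(d/4)^4}{\Gamma(d)}\,(35d-32).
$$
By (17), the sums of $3^d\Gamma(d/4)^4(35d-32)/\Gamma(d)$ over $d\equiv1,2,3\pmod 4$ are $288\pi^2$, $432\pi^2$, $288\pi^2$. The terms with $4\mid d$ give sixteen times the series
$$
\sum_{l\ge1}\frac{(35l-8)\,81^l\,l!^4}{l^3\,(4l)!}=12\pi^2,
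$$
which was conjectured by Z.-W. Sun and proved in [GR]. So the constant in (17) is $-\frac1{12}$. The companion divergent series, with linear factor $35l+8$, appears in [GZ].

**Remark 3.** The Chiang Lagrangian is the link of the singularity $D_5$. Up to orientation, its correction terms in the sense of [OS] are $\frac54,0,\frac14,0$. These are the numbers $-2(\kappa_j-\kappa_1)$. For $\mathbf{RP}^3$ the correction terms are $\pm\frac14=2\kappa_j$. K-theory accounts only for congruences, and we have no explanation of the exact agreement.

## 7. Classification of rational Stokes data for $\mathbf{CP}^3$

We now regard $w,c_2,c_3$ as free parameters, with $w^4\ne256$. If $c_2=c_3=0$, the system splits.

**Theorem 3.**

*a) There is a pair $(c_2,c_3)\in\mathbf C^2\setminus\{0\}$ with rational Stokes data if and only if $w=\lambda(\tau_0)$ for an imaginary quadratic $\tau_0$. The pair is then unique up to a rational factor.*

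*b) Let $w$ be rational, and let $c_2,c_3$ be real and not both zero. The Stokes data are rational if and only if, for some $\rho\in\mathbf Q^\times$,*
$$
(w,c_2,c_3)=\Big(0,\ 0,\ \frac\rho2\Big)\qquad\text{or}\qquad(w,c_2,c_3)=\Big(\pm3,\ \pm\frac\rho{16},\ \frac\rho2\Big),
$$
*with equal signs in the second case. Up to rescaling $y$ and changing the sign of $T$, these are the systems of $\mathbf{RP}^3$ and of the Chiang Lagrangian.*

**Proof.** a) Both $g$ and $\lambda'$ are nonzero at $\tau_0$. By (14), the map $(c_2,c_3)\mapsto\ell$ is a linear isomorphism onto the plane spanned by $P\mapsto P(\tau_0)$ and $P\mapsto P'(\tau_0)$. This plane consists of the functionals which kill $(\tau-\tau_0)^2$, that is,
$$
\ell(1)\,\tau_0^2-2\,\ell(\tau)\,\tau_0+\ell(\tau^2)=0 .
\tag{19}
$$
By Lemma 2, the Stokes data are rational exactly when $\ell(1),\ell(\tau),\ell(\tau^2)$ are rational. Since $\tau_0$ is not real, (19) has a nonzero rational solution exactly when $\tau_0$ is imaginary quadratic. The solution is then unique up to a rational factor.

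b) The substitution $T\mapsto-T$ changes the signs of $w$ and $c_2$ and preserves rationality. So assume that $w\ge0$ and that the Stokes data are rational.

Suppose that $w>4$. We take $\tau_0$ on the imaginary axis, where $g$ and $g\tau^2$ are real functions of $\lambda$. By (14), $\ell(1)$ and $\ell(\tau^2)$ are purely imaginary. Being rational, they vanish. Then (19) gives $\ell=0$, a contradiction.

Suppose that $0<w<4$, and put $t=w^4\in\mathbf Q$. The number $h=h(\tau_0)$ satisfies
$$
h^2+(128-t)h+4096=0 .
$$
The discriminant $t(t-256)$ is negative. So $h$ generates an imaginary quadratic field, and $\bar h=4096/h$. The invariant $J=J(\tau_0)$ lies in this field, and
$$
J-\bar J=\frac{(h+256)^3}{h^2}-\frac{(h+16)^3}h
=-\frac{(h^2-4096)(h^2+47h+4096)}{h^2}
=-(h-\bar h)(t-81).
$$
By a), $J$ is a singular modulus. Every singular modulus has a real Galois conjugate, namely the invariant of the corresponding order regarded as a lattice [Co]. The only conjugates of $J$ are $J$ and $\bar J$, so $J$ is real. Hence $t=81$ and $w=3$.

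Thus $w=0$ or $w=3$. Theorems 1 and 2 provide rational Stokes data in these two cases, and a) gives uniqueness. $\square$

**Corollary.** *Let $L\subset\mathbf{CP}^3$ be a Lagrangian rational homology sphere, with a spin structure and with $w\ne\pm4$. If its Stokes data are rational, then $w\in\{0,\pm3\}$. Moreover, up to rescaling $y$ and changing the sign of $T$, its small relative quantum cohomology is that of $\mathbf{RP}^3$ or of the Chiang Lagrangian.*

**Proof.** The count $w$ is an integer, and $c_2,c_3$ are real. Computing $x^{\star4}\star y$ in two ways from (1) gives
$$
\Big(\frac{w^4}{256}-1\Big)T^4y=\Big(c_3+\frac{wc_2}4\Big)T^2\,y\star y .
$$
Hence $(c_2,c_3)\ne0$, and the whole product is determined by $w,c_2,c_3$. Now apply Theorem 3. $\square$

## References

[Ad] J. F. Adams, *Vector fields on spheres*, Ann. of Math. 75 (1962).

[ABS] M. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3 (1964).

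[BBG] B. Berndt, S. Bhargava, F. Garvan, *Ramanujan's theories of elliptic functions to alternative bases*, Trans. Amer. Math. Soc. 347 (1995).

[BJL] W. Balser, W. Jurkat, D. Lutz, *On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I*, SIAM J. Math. Anal. 12 (1981).

[CDG] G. Cotti, B. Dubrovin, D. Guzzetti, *Helix structures in quantum cohomology of Fano varieties*, arXiv:1811.09235.

[Ch] R. Chiang, *New Lagrangian submanifolds of $\mathbf{CP}^n$*, Int. Math. Res. Not. (2004).

[Co] D. Cox, *Primes of the form $x^2+ny^2$*, Wiley, 1989.

[CV] S. Cecotti, C. Vafa, *On classification of $N=2$ supersymmetric theories*, Comm. Math. Phys. 158 (1993).

[Du] B. Dubrovin, *Geometry and analytic theory of Frobenius manifolds*, Proc. ICM Berlin 1998, arXiv:math/9807034.

[EL] J. Evans, Y. Lekili, *Floer cohomology of the Chiang Lagrangian*, Selecta Math. 21 (2015).

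[GGI] S. Galkin, V. Golyshev, H. Iritani, *Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures*, arXiv:1404.6407.

[GR] J. Guillera, M. Rogers, *Ramanujan series upside-down*, J. Aust. Math. Soc. 97 (2014).

[Gu] D. Guzzetti, *Stokes matrices and monodromy of the quantum cohomology of projective spaces*, arXiv:math/9904099.

[GZ] J. Guillera, W. Zudilin, *"Divergent" Ramanujan-type supercongruences*, Proc. Amer. Math. Soc. 140 (2012).

[HKLS] J. Hu, H.-Z. Ke, C. Li, Z. Su, *Gamma conjecture II via global Gamma-I*, arXiv:2606.07418.

[HKSSS] A. Hollands, E. Kosloff, M. Sela, Q. Shu, J. Solomon, *Relative quantum cohomology of the Chiang Lagrangian*, arXiv:2305.03016.

[HS] A. Horev, J. Solomon, *The open Gromov–Witten–Welschinger theory of blowups of the projective plane*, arXiv:1210.4034.

[Hu] K. Hugtenburg, *Open Gromov–Witten invariants from the Fukaya category*, Adv. Math. (2024).

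[Ir] H. Iritani, *An integral structure in quantum cohomology and mirror symmetry for toric orbifolds*, arXiv:0903.1463.

[KKP] L. Katzarkov, M. Kontsevich, T. Pantev, *Hodge theoretic aspects of mirror symmetry*, Proc. Sympos. Pure Math. 78 (2008).

[LY] B. Lian, S.-T. Yau, *Arithmetic properties of mirror map and quantum coupling*, Comm. Math. Phys. 176 (1996).

[MW] D. Morrison, J. Walcher, *D-branes and normal functions*, Adv. Theor. Math. Phys. 13 (2009).

[OS] P. Ozsváth, Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003).

[ST] J. Solomon, S. Tukachinsky, *Relative quantum cohomology*, arXiv:1906.04795.

[Wa] J. Walcher, *Opening mirror symmetry on the quintic*, Comm. Math. Phys. 276 (2007).
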